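\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle_k}
\allowdisplaybreaks

\begin{document}
\title{A short proof of global uniform regularity for the 3D incompressible
MHD equations with slip boundary condition near an equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Gao, Wu, Yao and Yin on the
three-dimensional incompressible MHD equations in the half-space with slip
boundary condition. Small perturbations of a background magnetic field exist
globally, obey conormal estimates that do not depend on the vertical viscosity
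and the horizontal resistivity, and converge as these coefficients vanish. One
bilinear estimate controls the pressure and most of the nonlinear terms, and one
cubic correction of the energy removes the only term that the dissipation does
not absorb. We need no vorticity equation, no local theory for the boundary
value problem and no compactness theorem. The proof also requires one conormal
derivative less, and it gives a convergence rate on bounded time intervals.
\end{abstract}

\tableofcontents

\section{Introduction}

An electrically conducting fluid transports its magnetic field and is in turn
driven by the Lorentz force. The magnetohydrodynamic (MHD) equations describe
this coupling \cite{Dav}. In geophysical models the diffusion is often much
stronger in some directions than in others \cite[Chapter 4]{Ped}. We consider,
in $\R^3_+=\{x_3>0\}$, the anisotropic system
\begin{equation}\label{mhd}
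\left\{\begin{aligned}
&\p_tu^\ep+u^\ep\cdot\nabla u^\ep-\Delta_hu^\ep-\ep\p_3^2u^\ep+\nabla p^\ep
 =b^\ep\cdot\nabla b^\ep,\\
&\p_tb^\ep+u^\ep\cdot\nabla b^\ep-\ep\Delta_hb^\ep-\p_3^2b^\ep
 =b^\ep\cdot\nabla u^\ep,\\
&\nabla\cdot u^\ep=\nabla\cdot b^\ep=0,\qquad
 (u_3^\ep,\ \ep\p_3u_h^\ep,\ b_3^\ep,\ \p_3b_h^\ep)|_{x_3=0}=0
\end{aligned}\right.
\end{equation}
for the velocity $u^\ep$, the magnetic field $b^\ep$ and the total pressure
$p^\ep$. Here $0\le\ep\le1$, $v_h=(v_1,v_2)$, $\nabla_h=(\p_1,\p_2)$ and
$\Delta_h=\p_1^2+\p_2^2$. For $\ep>0$ the boundary condition is the slip
condition. For $\ep=0$ we obtain the limit system, in which the condition on
$\p_3u_h$ disappears. Gao, Wu, Yao and Yin \cite{GWYY} proved that solutions
near a constant magnetic field are global, are bounded uniformly in $\ep$, and
converge as $\ep\to0$. Our purpose is to give a simpler proof of their theorem.

We first recall some work on stability. With $b^\ep=0$ and $\ep=0$,
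\eqref{mhd} is the Navier--Stokes system with horizontal viscosity, whose small
data theory goes back to Chemin, Desjardins, Gallagher and Grenier \cite{CDGG}.
The stabilizing effect of a constant magnetic field was established by Bardos,
Sulem and Sulem \cite{BSS} for ideal flows, and by Lin, Xu and Zhang \cite{LXZ}
for planar viscous flows without resistivity. Closest to the present problem is
the work of Wu and Zhu \cite{WZ}, who proved global stability in $H^3(\R^3)$ for
the system with $\ep=0$. A different pattern of partial dissipation is treated
in \cite{LWZ}.

We turn to vanishing dissipation limits in domains with boundary. Under slip
conditions on flat boundaries they can be studied in ordinary Sobolev spaces
\cite{XX,XXW}, and Beir\~ao da Veiga, Crispo and Grisanti \cite{BCG} reduce such
problems to the whole space by reflection. For curved boundaries, Masmoudi and
Rousset \cite{MR} obtained uniform bounds in conormal spaces; see Meng and Wang
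\cite{MW} for MHD. These results are local in time. After the global result of
\cite{GWYY}, global uniform bounds were found for other anisotropic MHD systems,
both incompressible \cite{GPWY} and compressible \cite{GWX}. For \eqref{mhd}
itself we know of no proof other than that of \cite{GWYY}.

The perturbation $B^\ep=b^\ep-e_1$ of the background field $e_1=(1,0,0)$ solves
\begin{equation}\label{pert}
\left\{\begin{aligned}
&\p_tu^\ep+u^\ep\cdot\nabla u^\ep-\Delta_hu^\ep-\ep\p_3^2u^\ep+\nabla p^\ep
 =B^\ep\cdot\nabla B^\ep+\p_1B^\ep,\\
&\p_tB^\ep+u^\ep\cdot\nabla B^\ep-\ep\Delta_hB^\ep-\p_3^2B^\ep
 =B^\ep\cdot\nabla u^\ep+\p_1u^\ep,\\
&\nabla\cdot u^\ep=\nabla\cdot B^\ep=0,\qquad
 (u_3^\ep,\ \ep\p_3u_h^\ep,\ B_3^\ep,\ \p_3B_h^\ep)|_{x_3=0}=0,\\
&(u^\ep,B^\ep)|_{t=0}=(u_0,B_0).
\end{aligned}\right.
\end{equation}
Let $\mathcal V$ be the space of divergence-free fields in $H^1(\R^3_+)$ with
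zero normal trace. By a \emph{solution} we mean a pair in
$L^\infty_{loc}([0,\infty);\mathcal V)\cap C([0,\infty);L^2)$ that satisfies
\eqref{pert} in the usual weak form. That is, the equations are tested against
$\mathcal V$ and the diffusion terms are integrated by parts once, without
boundary terms.

To define the conormal spaces, fix a smooth function $\varphi$ on $[0,\infty)$
that has bounded derivatives and is comparable to $\min\{x_3,1\}$, such as
$x_3/(1+x_3)$. Put $Z_1=\p_1$, $Z_2=\p_2$, $Z_3=\varphi(x_3)\p_3$ and
\[
Z^\alpha=Z_1^{\alpha_1}Z_2^{\alpha_2}Z_3^{\alpha_3},\qquad
\|g\|_{H^m_{co}}^2=\sum_{|\alpha|\le m}\|Z^\alpha g\|_{L^2(\R^3_+)}^2 .
\]

\begin{theo}\label{main}
For each integer $m\ge2$ there are constants $\delta_0,C>0$ with the following
property. Let $u_0,B_0\in\mathcal V$ satisfy
\[
\delta:=\|(u_0,B_0)\|_{H^m_{co}}^2+\|(\p_3u_0,\p_3B_0)\|_{H^{m-1}_{co}}^2
\le\delta_0 .
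\]
Then for every $\ep\in[0,1]$ the system \eqref{pert} has a unique global
solution, and for all $t\ge0$
\begin{equation}\label{uniform}
\begin{aligned}
&\|(u^\ep,B^\ep)(t)\|_{H^m_{co}}^2+\|(\p_3u^\ep,\p_3B^\ep)(t)\|_{H^{m-1}_{co}}^2
 +\int_0^t\|\p_1B^\ep\|_{H^{m-1}_{co}}^2\,d\tau\\
&\quad+\int_0^t\Big(\|(\nabla_hu^\ep,\p_3B^\ep)\|_{H^m_{co}}^2
 +\|(\nabla_h\p_3u^\ep,\p_3^2B^\ep)\|_{H^{m-1}_{co}}^2\Big)d\tau\\
&\quad+\ep\int_0^t\Big(\|(\p_3u^\ep,\nabla_hB^\ep)\|_{H^m_{co}}^2
 +\|(\p_3^2u^\ep,\nabla_h\p_3B^\ep)\|_{H^{m-1}_{co}}^2\Big)d\tau\le C\delta .
\end{aligned}
\end{equation}
The equations hold almost everywhere, and the boundary conditions hold in the
sense of traces. Moreover, for every $T>0$,
\begin{equation}\label{rate}
\sup_{0\le t\le T}\|(u^\ep-u^0,B^\ep-B^0)(t)\|_{H^{m-1}_{co}}
\le C_T\,\ep^{\frac1{2m}} .
\end{equation}
\end{theo}

\begin{rema}
This contains \cite[Theorem 1.1]{GWYY}, where $m\ge3$ and the convergence is
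local in space and has no rate. We have made two conventions of that paper
explicit. The data have zero normal trace, as the boundary condition and
\eqref{uniform} force. Also, $\varphi$ has bounded derivatives and a positive
lower bound on $[1,\infty)$; both properties are used in the proof there. The
second theorem of \cite{GWYY}, on decay for the Navier--Stokes equations, is a
separate result and is not considered here.
\end{rema}

\begin{rema}
Several ingredients are borrowed. The anisotropic inequalities, the dissipation
of $\p_1B$, and the idea of replacing $\p_1u$ by means of the induction equation
are taken from Wu and Zhu \cite{WZ}. Treating $u_3\p_3$ as a conormal derivative
follows \cite{MR,GWYY}. Reflection is classical, see \cite{BCG}. The $L^2$
comparison in Section \ref{sec:conv} extends to MHD a computation made for
Navier--Stokes in \cite[Section 4.2]{GWYY}. Our contribution is the shorter
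route to \eqref{uniform} described in Section \ref{sec:outline}. No result of
these papers is assumed.
\end{rema}

We write $A\lesssim A'$ if $A\le CA'$ with $C$ depending only on $m$ and
$\varphi$, and $A\sim A'$ if the reverse inequality also holds. Section
\ref{sec:outline} describes the method. Section \ref{sec:uniform} proves the
uniform estimate and the theorem. Section \ref{sec:conv} compares two solutions.
The elementary inequalities that we use are proved in Appendices
\ref{app:sobolev} and \ref{app:conormal}.

\section{Difficulties and outline of the proof}\label{sec:outline}

Let $E^2$ and $D^2$ stand for the energy and the dissipation rate in
\eqref{uniform}. We want each nonlinear term in the energy estimate to be
$O(ED^2)$. The difficulty is that $D$ controls neither $\p_3u_h$ nor $\p_2B$
uniformly in $\ep$. In \cite{GWYY} the normal derivatives are estimated through
the equations for $\nabla\times u$ and $\nabla\times B$. The nonlinear terms are
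split into many cases, and the induction equation is substituted in four
separate places, each time producing new quartic terms.

\textbf{Step 1: One bilinear estimate.}
Each quadratic term in \eqref{pert} has one factor whose $x_1$-derivative is
dissipated and one whose $x_3$-derivative is dissipated. A single product
inequality therefore bounds all of them, and $\nabla p$, by $CED$ in
$H^{m-1}_{co}$. For the momentum equation this bound occurs in
\cite[Section 3.3]{GWYY}, where it serves only to estimate the pressure. We
apply it to both equations. After one integration by parts it settles the
tangential derivatives of $u$, all derivatives of $B$ that contain $\p_3$, and
the dissipation of $\p_1B$. For this reason we avoid the curl: its component
$\p_2B_3-\p_3B_2$ mixes the bad derivative with a good one.

\textbf{Step 2: One correction of the energy.}
The normal derivative of $u$ and the derivative $\p_1^mB$ are estimated
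directly. For $f=\p_2^mB$ there remains the integral of $\p_1u$ against a
quadratic expression in $f$. Since $\p_tB=\p_1u+\cdots$, it is cancelled by the
time derivative of a cubic functional, as in \cite{WZ}. We bound the remainder
in the equation for $f$ with absolute values inside the integral. Because $B$ is
bounded, the same bound covers the quartic terms, and no second expansion is
needed.

\textbf{Step 3: One comparison of solutions.}
By reflection and mollification, the estimates are needed only for smooth
solutions of a parabolic system in $\R^3$. An $L^2$ estimate for the difference
of two solutions then gives existence, uniqueness and the limit $\ep\to0$.

\section{Global-in-time uniform estimate}\label{sec:uniform}

Call a vector field $v$ on $\R^3$ \emph{symmetric} if $v_h$ is even and $v_3$ is
odd in $x_3$. Symmetric extension maps $\mathcal V$ onto the symmetric
divergence-free fields in $H^1(\R^3)$. We omit the superscript $\ep$ and write
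\[
\nabla'=(\nabla_h,\sqrt\ep\,\p_3),\quad \nabla''=(\sqrt\ep\,\nabla_h,\p_3),\quad
\Delta'=\Delta_h+\ep\p_3^2,\quad \Delta''=\ep\Delta_h+\p_3^2 .
\]
Solutions of \eqref{pert} correspond exactly to symmetric divergence-free
solutions $U=(u,B)$ of
\begin{equation}\label{sys}
\left\{\begin{aligned}
\p_tu-\Delta'u&=\p_1B+F-\nabla p, &\qquad F&=B\cdot\nabla B-u\cdot\nabla u,\\
\p_tB-\Delta''B&=\p_1u+G, & G&=B\cdot\nabla u-u\cdot\nabla B
\end{aligned}\right.
\end{equation}
in $\R^3$. Indeed, only the symmetric part of a test field contributes to the
weak form, and no gradient appears in the second equation because
$\nabla\cdot G=0$.

From now on spatial integrals are over $\R^3$, $\|\cdot\|$ is the $L^2$ norm,
and $k=m-1\ge1$. By Lemma \ref{lem:norms}, all choices of $\varphi$ give
equivalent norms. We take $\varphi=\kappa\tanh x_3$ on $\R$, where the small
constant $\kappa=\kappa(m)$ is fixed in Lemma \ref{lem:ibp}. Set
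\begin{gather*}
\langle g,h\rangle_j=\sum_{|\alpha|\le j}\int Z^\alpha g\cdot Z^\alpha h,\qquad
\|g\|_j^2=\langle g,g\rangle_j,\\
\|g\|_{tan}^2=\|g\|^2+\|\p_1^mg\|^2+\|\p_2^mg\|^2,\qquad
\|g\|_X^2=\|g\|_{tan}^2+\|\p_3g\|_k^2 .
\end{gather*}
Using Plancherel's theorem when $\alpha_3=0$, and
$Z^\alpha g=Z^{\alpha-e_3}(\varphi\p_3g)$ otherwise, we see that
\begin{equation}\label{equiv}
\|g\|_X\sim\|g\|_m+\|\p_3g\|_k\sim\|g\|_k+\|\nabla g\|_k .
\end{equation}
The energy and dissipation functionals are
\[
E=\|U\|_X,\qquad D^2=\|W\|_X^2+\|\p_1B\|_k^2,\qquad
\text{where } W=(\nabla'u,\nabla''B).
\]
Thus the left side of \eqref{uniform} is equivalent to
$E(t)^2+\int_0^tD^2\,d\tau$.

We claim that a smooth symmetric solution with $E\le1$ satisfies
\begin{align}
\frac{d}{dt}\Big(\frac12\|U\|_{tan}^2-Q\Big)+\|W\|_{tan}^2&\le CED^2,
 \label{T}\\
\frac12\frac{d}{dt}\|\p_3U\|_k^2+\frac12\|\p_3W\|_k^2&\le CED^2,\label{N}\\
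-\frac{d}{dt}\ip{u}{\p_1B}+\frac12D^2&\le C\|W\|_X^2+CED^2,\label{M}
\end{align}
where the functional $Q$, defined in \eqref{Q}, obeys $|Q|\lesssim E^3$. Here
smooth means $C^1$ in time with values in $H^\infty=\bigcap_sH^s(\R^3)$. These
inequalities are proved in the subsections below.

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
First let $\ep>0$ and let the data be symmetric, divergence-free and in
$H^\infty$. After the Leray projection, \eqref{sys} is a semilinear parabolic
system. Its linear semigroup has symbol bounded by $e^{-\ep t|\xi|^2}$, and
$\|(F,G)\|_{H^{s-1}}\le C_s\|U\|_{L^\infty}\|U\|_{H^s}$. The usual contraction
argument (see \cite[Chapters 15 and 17]{Tay}) gives a unique smooth solution,
which continues as long as $\|U\|_{L^\infty}$ stays bounded. It is symmetric by
uniqueness.

Add \eqref{T}, \eqref{N} and $\eta$ times \eqref{M}, where $\eta>0$ is a small
constant. Since $|\ip{u}{\p_1B}|\lesssim E^2$, there is $c_0\in(0,1]$,
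independent of $\ep$, such that
\[
H=\tfrac12E^2-Q-\eta\ip{u}{\p_1B}
\quad\text{satisfies}\quad
\tfrac14E^2\le H\le E^2,\qquad H'+\tfrac\eta4D^2\le0
\]
while $E\le c_0$. During this time
\begin{equation}\label{apriori}
E(t)^2+\eta\int_0^tD^2\,d\tau\le4E(0)^2 .
\end{equation}
If $E(0)\le c_0/3$, then $E$ never reaches $c_0$. As
$\|U\|_{L^\infty}\lesssim E$ by \eqref{a4}, the solution is global and
\eqref{apriori} holds for all $t$.

Now let $\ep\in[0,1]$, and let $U_0$ be the symmetric extension of the data in
the theorem. Choose $\ep_n\in(0,1]$ tending to $\ep$, and radial mollifiers
$\rho_n$. The data $\rho_n*U_0$ are smooth, symmetric and divergence-free. Lemma
\ref{lem:norms}, applied to $U_0$ and $\nabla U_0$, gives
$\|\rho_n*U_0\|_X^2\lesssim\delta$. For small $\delta_0$, the solutions $U_n$
with these data and parameters $\ep_n$ therefore satisfy
$E(t)^2+\int_0^tD^2\,d\tau\le C\delta\le1$. By Lemma \ref{lem:diff} they form a
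Cauchy sequence in $C([0,T];L^2)$ for every $T$. The limit $U^\ep$ solves
\eqref{sys}, because $F$ and $G$ are divergences of quadratic expressions in
$U$. It satisfies the same bound, and hence \eqref{uniform}, by weak lower
semicontinuity.

By this bound, every term of \eqref{sys} is in $L^2(0,T;L^2)$. The odd functions
$\ep\p_3u_h$ and $\p_3B_h$ lie in $H^1(\R^3)$ for almost every $t$, so their
traces on $x_3=0$ vanish. Finally, Lemma \ref{lem:diff} gives uniqueness and
$\sup_{[0,T]}\|U^\ep-U^0\|\le C_T\ep^{1/2}$. Interpolating with \eqref{uniform}
by \eqref{interp}, we obtain \eqref{rate}.
\end{proof}

\subsection{Estimate of the nonlinear terms}

For $I\subset\{1,2,3\}$, take the supremum of $|g|$ over the variables $x_i$,
$i\in I$, and let $|g|_I$ be its $L^2$ norm in the other variables. For example,
$|g|_{12}=\|\sup_{x_1,x_2}|g|\|_{L^2(dx_3)}$. Put
\[
[g]_I=\sum_{|\alpha|\le k}|Z^\alpha g|_I .
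\]
The rules for these norms are in Lemma \ref{lem:sobolev}. Note that $\nabla_hu$,
$\p_3B$ and $\p_3u_3=-\nabla_h\cdot u_h$ are linear combinations of components
of $W$, with coefficients independent of $\ep$.

\begin{lemm}
Every smooth solution of \eqref{sys} satisfies
\begin{gather}
\|W\|_k+\|\nabla W\|_k+[W]_1+[W]_3+\|W\|_{L^\infty}\lesssim D,\label{full}\\
[(U,\nabla u,\p_3B)]_1+[\nabla u]_2+[(B,\nabla B,u_3,\nabla_hu)]_3+[U]_{13}
 \lesssim\sqrt{ED},\label{half}\\
\|F\|_k+\|G\|_k+\|\nabla p\|_k\lesssim ED.\label{bilinear}
\end{gather}
\end{lemm}

\begin{proof}
By \eqref{a2}, $[g]_i^2\lesssim\|g\|_k\|\p_ig\|_k$. Together with \eqref{equiv}
and \eqref{a4} this gives \eqref{full}. It also bounds the first three terms of
\eqref{half}, since each is of the form $[g]_i$ with $\|g\|_k\lesssim E$ and
$\|\p_ig\|_k\lesssim D$. For the fourth,
$[U]_{13}^2\lesssim[U]_1[\p_3U]_1\lesssim ED$. Next, write
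$u\cdot\nabla u=u_h\cdot\nabla_hu+u_3\p_3u$. The product inequality \eqref{a3}
yields
\[
\|F\|_k+\|G\|_k\lesssim[U]_1\,[(\nabla B,\nabla_hu)]_3+[\nabla u]_1\,[(B,u_3)]_3
\lesssim ED .
\]
Finally, $\|\nabla p\|_k\lesssim\|F\|_k$ by Lemma \ref{lem:pressure}.
\end{proof}

\subsection{Estimate of the tangential derivatives}

We prove \eqref{T}. The pressure, the linear coupling and the undifferentiated
nonlinear terms cancel in the energy identity, which leaves
\begin{equation}\label{tanid}
\frac12\frac{d}{dt}\|U\|_{tan}^2+\|W\|_{tan}^2
=\sum_{i=1,2}\Big(-\int\p_i^kF\cdot\p_i^{m+1}u+\int\p_i^mG\cdot\p_i^mB\Big).
\end{equation}
The first integral is $O(ED^2)$ by \eqref{bilinear}. For the second, fix $i$ and
put $f=\p_i^mB$. By \eqref{half} and \eqref{a3} we have
$|f|_3+|(U,\nabla u)|_{12}\lesssim\sqrt{ED}$, and hence
\begin{equation}\label{key}
\big\|(|U|+|\nabla u|)\,|f|\big\|\lesssim ED .
\end{equation}
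Call a function $R$ \emph{negligible} if $\int|R||f|\lesssim ED^2$. By Leibniz's
rule,
\begin{align*}
\p_i^mG+u\cdot\nabla f
={}&f\cdot\nabla u-m\,\p_iu\cdot\nabla\p_i^kB+B\cdot\nabla\p_i^mu\\
&+\sum_{l=1}^{m-1}\binom ml\p_i^lB\cdot\nabla\p_i^{m-l}u
 -\sum_{l=2}^{m}\binom ml\p_i^lu\cdot\nabla\p_i^{m-l}B .
\end{align*}
In each term of the two sums, the factor $g$ coming from $B$ has
$|g|_1\lesssim[(B,\p_3B)]_1\lesssim\sqrt{ED}$. The factor $h$ coming from $u$ is
a component of $\p_i^j\nabla W$ with $j<k$, so
$|h|_2\lesssim\|\nabla W\|_k\lesssim D$. Since
$\int|gh||f|\le|g|_1|h|_2|f|_3$, both sums are negligible. So is
$B\cdot\nabla\p_i^mu$, by \eqref{key} and $\|\nabla\p_i^mu\|\lesssim D$.

The two remaining terms consist of products of $\nabla u$ with derivatives of
$B$ of order $m$. By \eqref{key}, such a product is negligible if the derivative
of $B$ has $L^2$ norm $O(D)$. This is the case when it contains $\p_1$ or
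$\p_3$, and also for $\p_2^mB_2=-\p_2^k(\p_1B_1+\p_3B_3)$. If $i=1$, all the
terms are therefore negligible. As $\int(u\cdot\nabla f)\cdot f=0$, we get
$\int\p_1^mG\cdot\p_1^mB=O(ED^2)$.

Now let $i=2$. Using $-\p_2u_2=\p_1u_1+\p_3u_3$, we have shown that
\begin{equation}\label{structure}
\p_2^mG+u\cdot\nabla f=\sum_{j=1,3}\big(f_j\,\p_ju+m\,(\p_ju_j)f\big)+R
\end{equation}
with $R$ negligible. Put $T_j=f_jf+m|f|^2e_j$. An integration by parts and
\eqref{key} give $|\int\p_3u\cdot T_3|\lesssim\int|u||f||\p_3f|\lesssim ED^2$.
Multiplying \eqref{structure} by $f$, we thus find
\begin{equation}\label{bad}
\int\p_2^mG\cdot f=\int\p_1u\cdot T_1+O(ED^2).
\end{equation}
To remove the last integral, define
\begin{equation}\label{Q}
Q=\int B\cdot T_1=\int\big(f_1\,B\cdot f+mB_1|f|^2\big),\qquad f=\p_2^mB .
\end{equation}
Then $|Q|\lesssim\|B\|_{L^\infty}\|f\|^2\lesssim E^3$. By \eqref{sys} and
\eqref{structure},
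\begin{align*}
(\p_t+u\cdot\nabla)B&=\p_1u+B\cdot\nabla u+\Delta''B,\\
(\p_t+u\cdot\nabla)f&=\p_1\p_2^mu+O(|\nabla u||f|)+R+\Delta''f .
\end{align*}
Insert these in $Q'=\int(\p_t+u\cdot\nabla)(B\cdot T_1)$ and integrate the terms
with $\Delta''$ by parts once. This gives
\begin{align*}
\Big|Q'-\int\p_1u\cdot T_1\Big|
&\lesssim\int|B||f|\big(|\p_1\p_2^mu|+|\nabla u||f|\big)
 +\|B\|_{L^\infty}\int|R||f|\\
&\quad+\|\nabla''B\|_{L^\infty}\|f\|\|\nabla''f\|
 +\|B\|_{L^\infty}\|\nabla''f\|^2\\
&\lesssim ED(D+ED)+E^2D^2+ED^2\lesssim ED^2,
\end{align*}
by \eqref{key}, \eqref{full} and $E\le1$. With \eqref{tanid} and \eqref{bad},
this proves \eqref{T}.

\subsection{Estimate of the normal derivative}

We prove \eqref{N}. Lemma \ref{lem:ibp} implies, for $i=1,2,3$,
\begin{equation}\label{parts}
-\ip{\p_i^2g}{g}\ge\tfrac12\|\p_ig\|_k^2,\qquad
|\ip{\p_ih}{g}|\le\tfrac32\|h\|_k\|\p_ig\|_k .
\end{equation}
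Apply $\p_3$ to \eqref{sys}, pair with $\p_3U$, and write $w=\p_3u$. The linear
coupling cancels, so
\[
\frac12\frac{d}{dt}\|\p_3U\|_k^2+\frac12\|\p_3W\|_k^2
\le\ip{\p_3G}{\p_3B}-\sum_{i=1}^3\ip{\p_i\p_3p}{w_i}+\ip{\p_3F}{w}.
\]
By \eqref{parts}, \eqref{full} and \eqref{bilinear}, the first two terms are at
most
\[
\tfrac32\|G\|_k\|\p_3^2B\|_k+\tfrac32\|\p_3p\|_k\sum_{i=1}^3\|\p_3\p_iu_i\|_k
\lesssim ED^2 .
\]
For the third, we expand
\[
\p_3F+u_3\p_3w=-\big(w_h\cdot\nabla_hu+(\p_3u_3)w\big)+\p_3B\cdot\nabla B
+\big(B\cdot\nabla\p_3B-u_h\cdot\nabla_hw\big).
\]
The three groups have the forms $W\nabla u$, $W\nabla B$ and $U\nabla W$. Hence
\eqref{a1}, \eqref{full} and \eqref{half} give
\[
|\ip{\p_3F+u_3\p_3w}{w}|
\lesssim\big([W]_3[\nabla u]_1+[W]_1[\nabla B]_3+[U]_{13}\|\nabla W\|_k\big)[w]_2
\lesssim ED^2 .
\]

It remains to treat $u_3\p_3w=qZ_3w$, where $q=u_3/\varphi$. Apply Leibniz's
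rule to $Z^\alpha(qZ_3w)$. The term in which $q$ is not differentiated
contributes $-\frac12\int\p_3u_3|Z^\alpha w|^2$, and in the other terms $w$
carries at most $k$ derivatives. By \eqref{a1},
\begin{equation}\label{transport}
|\ip{u_3\p_3w}{w}|\lesssim
\Big(|\p_3u_3|_3+\sum_{1\le|\beta|\le k}|Z^\beta q|_3\Big)[w]_1[w]_2 .
\end{equation}
We have $|1/\varphi|\lesssim1+1/|x_3|$. For $j\ge1$, induction shows that
$Z_3^j(1/\varphi)$ is a polynomial in $\tanh x_3$ divided by $\sinh2x_3$, so it
is $O(1/|x_3|)$. Every $Z^\gamma u_3$ vanishes at $x_3=0$. For $\beta\ne0$ the
mean value theorem therefore gives
\[
|Z^\beta q|\lesssim|Z^\beta u_3|+\sum_{\gamma\le\beta}\frac{|Z^\gamma u_3|}{|x_3|}
\lesssim\sum_{\gamma\le\beta}\sup_{x_3}|\nabla Z^\gamma u_3| .
\]
By \eqref{pointwise}, the first factor on the right of \eqref{transport} is thus
at most $C[\nabla u_3]_3\lesssim[W]_3\lesssim D$. Since $[w]_1[w]_2\lesssim ED$,
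this proves \eqref{N}.

\subsection{Estimate of the horizontal dissipation of the magnetic field}

By \eqref{sys}, \eqref{equiv} and \eqref{bilinear},
$\|\p_tu-\p_1B\|_k+\|\p_tB\|_k\lesssim\|W\|_X+ED$. Since
$\|\p_1U\|_k\lesssim D$,
\[
\frac{d}{dt}\ip{u}{\p_1B}=\ip{\p_tu}{\p_1B}-\ip{\p_1u}{\p_tB}
\ge\|\p_1B\|_k^2-C\big(\|W\|_X+ED\big)D .
\]
Now \eqref{M} follows from $\|\p_1B\|_k^2=D^2-\|W\|_X^2$ and Young's inequality.

\section{Uniqueness and convergence of global solutions}\label{sec:conv}

The following lemma was used above to construct the solution, to prove its
uniqueness, and to let $\ep\to0$.

\begin{lemm}\label{lem:diff}
Let $U,\tilde U\in L^\infty(0,T;H^1)\cap C([0,T];L^2)$ solve \eqref{sys} with
parameters $\ep,\tilde\ep\in[0,1]$. Assume that the functionals of $\tilde U$
satisfy $\tilde E\le1$ and $\int_0^T\tilde D^2\,dt\le1$. Then
$\bar U=U-\tilde U$ obeys
\[
\sup_{[0,T]}\|\bar U\|^2\le e^{C(1+T)}
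\Big(\|\bar U(0)\|^2+|\ep-\tilde\ep|\,\|\nabla\bar U\|_{L^\infty(0,T;L^2)}\Big).
\]
\end{lemm}

\begin{proof}
Since $\p_t\bar U\in L^\infty(0,T;H^{-1})$, we may test the equation for the
difference with $\bar U=(\bar u,\bar B)$. The linear coupling cancels, as does
the transport of $\bar U$ by $u$ and $B$. With
$Y=\|(\nabla_h\bar u,\p_3\bar B)\|$ we obtain
\begin{gather*}
\frac12\frac{d}{dt}\|\bar U\|^2+Y^2
\le|\ep-\tilde\ep|\,\|\nabla\tilde U\|\|\nabla\bar U\|+J,\\
J=\int(\bar B\cdot\nabla\tilde B-\bar u\cdot\nabla\tilde u)\cdot\bar u
 +\int(\bar B\cdot\nabla\tilde u-\bar u\cdot\nabla\tilde B)\cdot\bar B .
\end{gather*}
We separate the horizontal part of $\bar u\cdot\nabla\tilde u$ and use
\eqref{a1}:
\[
|J|\lesssim\|\nabla_h\tilde u\|_{L^\infty}\|\bar U\|^2
+|\nabla\tilde u|_{12}\,|(\bar u_3,\bar B)|_3\,\|\bar U\|
+|\bar u|_1\,|\nabla\tilde B|_2\,|\bar B|_3 .
\]
The inequalities \eqref{a2} and \eqref{a4} extend to these functions by
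mollification. Together with $\p_3\bar u_3=-\nabla_h\cdot\bar u_h$ and
$\tilde E\le1$, they give
\[
|\bar u|_1^2+|(\bar u_3,\bar B)|_3^2\lesssim\|\bar U\|Y,\qquad
\|\nabla_h\tilde u\|_{L^\infty}+|\nabla\tilde u|_{12}^2\lesssim\tilde D,\qquad
|\nabla\tilde B|_2\lesssim1 .
\]
Consequently
\[
|J|\le C\big(\tilde D\|\bar U\|^2+\tilde D^{\frac12}\|\bar U\|^{\frac32}Y^{\frac12}
+\|\bar U\|Y\big)\le Y^2+C(1+\tilde D)\|\bar U\|^2 ,
\]
and Gr\"onwall's inequality completes the proof.
\end{proof}

\appendix

\section{Some anisotropic Sobolev inequalities}\label{app:sobolev}

The next lemma is a version of \cite[Lemma 1.2]{WZ} adapted to our norms.

\begin{lemm}\label{lem:sobolev}
Let $I,J,K$ be disjoint, possibly empty, sets with union $\{1,2,3\}$, and let
$i\notin I$. For $g,h,w\in H^\infty$,
\begin{gather}
\int|ghw|\le|g|_I|h|_J|w|_K,\qquad |\ip{gh}{w}|\lesssim[g]_I[h]_J[w]_K,
 \label{a1}\\
|g|_{I\cup\{i\}}^2\le|g|_I|\p_ig|_I,\qquad
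 [g]_{I\cup\{i\}}^2\lesssim[g]_I[\p_ig]_I,\label{a2}\\
|g|_{12}\le[g]_1,\qquad \|gh\|_k\lesssim[g]_1[h]_3,\label{a3}\\
\|g\|_{L^\infty}\lesssim\|g\|_X .\label{a4}
\end{gather}
The first inequality holds for all measurable functions. For $K=\emptyset$ it
says that $\|gh\|\le|g|_I|h|_J$.
\end{lemm}

\begin{proof}
Once the suprema are taken, each variable occurs in exactly two of the three
factors. The Cauchy--Schwarz inequality in each variable gives the first part of
\eqref{a1}, and Leibniz's rule gives the second.

For \eqref{a2}, start from $\sup_{x_i}|g|^2\le\int_\R|g||\p_ig|\,dx_i$. Take
suprema in the variables of $I$, integrate in the others, and use
Cauchy--Schwarz. The second part follows by applying this to $Z^\alpha g$, with
the help of \eqref{pointwise} if $i=3$.

If $|\beta|<k$, then \eqref{a2} with $i=2$ gives $|Z^\beta g|_{12}\le[g]_1$ and
$|Z^\beta h|_{23}\le[h]_3$. If $|\beta|+|\gamma|\le k$, then $|\beta|<k$ or
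$|\gamma|<k$, because $k\ge1$. Accordingly, we bound $\|Z^\beta g\,Z^\gamma h\|$
by $|Z^\beta g|_{12}|Z^\gamma h|_3$ or by $|Z^\beta g|_1|Z^\gamma h|_{23}$. This
proves \eqref{a3}.

Finally, let $\lambda^2=1+|\xi_h|^2$. As $m\ge2$, we have
$\int\lambda^2(\lambda^2+\xi_3^2)|\hat g|^2d\xi\lesssim\|g\|_X^2$, while
$\int\lambda^{-2}(\lambda^2+\xi_3^2)^{-1}d\xi
=\pi\int_{\R^2}\lambda^{-3}d\xi_h<\infty$. Hence
$\|\hat g\|_{L^1}\lesssim\|g\|_X$, which implies \eqref{a4}.
\end{proof}

\section{Proof of some conormal estimates}\label{app:conormal}

For a function that is not smooth, the derivatives in $\|g\|_j$ are taken in
$\{x_3\ne0\}$. Let $\rho_n=n^3\rho(n\,\cdot)$, where $\rho\ge0$ is a fixed
radial mollifier supported in the unit ball.

\begin{lemm}\label{lem:norms}
All admissible weights $\varphi$ give equivalent conormal norms. Moreover,
$\|\rho_n*g\|_j\lesssim\|g\|_j$ for $j\le m$, uniformly in $n$, and
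\begin{equation}\label{interp}
\|g\|_{m-1}\lesssim\|g\|^{\frac1m}\|g\|_m^{1-\frac1m}.
\end{equation}
\end{lemm}

\begin{proof}
By induction, $Z_3^j=\varphi^j\p_3^j+\sum_{l<j}c_{jl}\varphi^l\p_3^l$ with
bounded coefficients $c_{jl}$. This relation is triangular, so with
$\theta=\min\{|x_3|,1\}$,
\[
\|g\|_j\sim\sum_{|\alpha|\le j}\|\theta^{\alpha_3}\p^\alpha g\| .
\]
The right side does not involve $\varphi$. Next,
$\theta^{\alpha_3}|\p^\alpha(\rho_n*g)|$ is at most
\[
(2/n)^{\alpha_3}|\p_3^{\alpha_3}\rho_n|*|\p_1^{\alpha_1}\p_2^{\alpha_2}g|
\quad\text{if }|x_3|\le2/n,\qquad
2^{\alpha_3}\rho_n*|\theta^{\alpha_3}\p^\alpha g|\quad\text{if }|x_3|>2/n .
\]
Young's inequality gives the bound for $\rho_n*g$. Since $Z_3^*=-Z_3-\varphi'$,
an integration by parts shows that $\|g\|_j^2\lesssim\|g\|_{j-1}\|g\|_{j+1}$ for
smooth $g$ and $1\le j<m$. Iterating this gives \eqref{interp}, and the general
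case follows by mollification.
\end{proof}

\begin{lemm}\label{lem:ibp}
Let $\varphi=\kappa\tanh x_3$ with $0<\kappa\le1$, and let $g,h\in H^\infty$.
Then
\begin{equation}\label{pointwise}
|\p_3Z^\alpha g|\le C_m\sum_{\beta\le\alpha}|Z^\beta\p_3g|,\qquad|\alpha|\le k,
\end{equation}
where $C_m$ does not depend on $\kappa$. If $\kappa=\kappa(m)$ is small enough,
then
\[
|\ip{\p_ih}{g}+\ip{h}{\p_ig}|\le\tfrac12\|h\|_k\|\p_ig\|_k,\qquad i=1,2,3 .
\]
\end{lemm}

\begin{proof}
From $Z_3\p_3=\p_3Z_3-\varphi'\p_3$ we get by induction
\[
Z^\alpha\p_3=\p_3Z^\alpha+\sum_{\beta<\alpha}a_{\alpha\beta}(x_3)\,\p_3Z^\beta,
\qquad|a_{\alpha\beta}|\le C_m\kappa,
\]
where the sum is absent if $\alpha_3=0$. Inverting this triangular relation
gives \eqref{pointwise}. In the second assertion the left side vanishes for
$i=1,2$. For $i=3$ we have
\[
\ip{\p_3h}{g}+\ip{h}{\p_3g}=\sum_{|\alpha|\le k,\ \alpha_3\ge1}\ \sum_{\beta<\alpha}
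\int a_{\alpha\beta}\big(\p_3Z^\beta h\,Z^\alpha g+Z^\alpha h\,\p_3Z^\beta g\big).
\]
Moving one factor $\varphi$ gives
$\p_3Z^\beta h\,Z^\alpha g=Z^{\beta+e_3}h\,\p_3Z^{\alpha-e_3}g$. By
\eqref{pointwise}, the sum is therefore bounded by
$C_m\kappa\|h\|_k\|\p_3g\|_k$.
\end{proof}

\begin{lemm}\label{lem:pressure}
If $\nabla p$ is the orthogonal projection of $F\in H^\infty$ onto the gradients
in $L^2(\R^3)$, then $\|\nabla p\|_k\lesssim\|F\|_k$.
\end{lemm}

\begin{proof}
We bound $\|Z^\alpha\nabla p\|$, $|\alpha|\le k$, by induction on $\alpha_3$.
For $\alpha_3=0$, the projection commutes with $Z^\alpha$. For $\alpha_3\ge1$,
use $\Delta p=\nabla\cdot F$ to write
\[
Z_3\nabla_hp=\varphi\nabla_h\p_3p,\qquad
Z_3\p_3p=Z_3F_3+\varphi\nabla_h\cdot(F_h-\nabla_hp),
\]
and apply $Z^{\alpha-e_3}$. The right sides then involve conormal derivatives of
$F$ and $\nabla p$ of order at most $k$, and those of $\nabla p$ contain fewer
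than $\alpha_3$ factors $Z_3$.
\end{proof}

\end{document}
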